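\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\n}{{\boldsymbol n}}
\newcommand{\bc}{{\boldsymbol c}}
\newcommand{\bmu}{{\boldsymbol \mu}}
\newcommand{\bJ}{{\boldsymbol J}}
\newcommand{\bW}{{\boldsymbol W}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Xx}{\mathcal{X}}

\begin{document}

\title[A short convergence proof for a degenerate Cahn--Hilliard model]
{A short convergence proof for the JKO scheme of the two-phase two-fluxes
degenerate Cahn--Hilliard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
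Canc\`es, Matthes and Nabet proved that the minimizing movement scheme for a
non-local degenerate Cahn--Hilliard system converges to a weak solution.
We give a shorter proof of their theorem. Each time step is reduced to an
obstacle problem by the minimax theorem, and all the a priori bounds are then
deduced from the energy inequality. The argument needs no entropy estimate, no
flow interchange, no preliminary positivity lemma and no regularization of the
densities. It applies to every choice of minimizers, and it yields
concentrations in $L^3_tH^2_x$ and chemical potentials in $L^2_tL^2_x$ in all
dimensions $d\le3$.
\end{abstract}

\maketitle

\section{Presentation of the model and of the method}

\subsection{Introduction}
This note concerns the system
\begin{subequations}\label{eq:syst}
\begin{align}
\partial_t c_i+\nabla\cdot\bJ_i&=0,\qquad
\bJ_i=-m_i\left(c_i\nabla\mu_i+c_i\nabla\Psi_i+\theta_i\nabla c_i\right),
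\qquad i\in\{1,2\},\label{eq:flux}\\
c_1+c_2&=1,\label{eq:sum}\\
\mu_1-\mu_2&=-\alpha\Delta c_1+\chi(1-2c_1)\label{eq:dmu}
\end{align}
\end{subequations}
for the volume fractions $c_i$ and the chemical potentials $\mu_i$ of two phases
that fill a bounded convex open set $\Om\subset\R^d$, $d\le3$. The data are
constants $m_i,\alpha,\chi>0$ and $\theta_i\ge0$, exterior potentials
$\Psi_i\in H^1(\Om)$, and initial values
\[
c_i^0\in H^1(\Om),\qquad c_i^0\ge0,\qquad c_1^0+c_2^0=1,\qquad \int_\Om c_i^0>0 .
\]
On $\partial\Om$ one imposes $\bJ_i\cdot\n=\nabla c_i\cdot\n=0$.

In the classical degenerate Cahn--Hilliard equation \cite{EG96} the two fluxes
are opposite, whereas here their sum is only divergence free. The model goes back
to E and Palffy-Muhoray \cite{EPM97}, and its gradient flow structure to Otto and
E \cite{OE97}. Canc\`es, Matthes and Nabet \cite[Theorem~2.4]{CMN} showed that
the corresponding scheme of Jordan, Kinderlehrer and Otto \cite{JKO98} converges
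to a global weak solution. Our purpose is to prove that theorem more simply.

Section~\ref{ssec:energy} recalls the energy, and Section~\ref{ssec:comparison}
relates our argument to earlier ones. The scheme and the theorem are stated in
Section~\ref{sec:JKO}, and the proof occupies Section~\ref{sec:proof}.

\subsection{The energy}\label{ssec:energy}
Set $\Xx=\{u\in H^1(\Om)\mid 0\le u\le1\}$, and let $\Aa$ be the set of pairs
$\bc=(c_1,c_2)\in\Xx^2$ with $c_1+c_2=1$ and $\int_\Om c_i=\int_\Om c_i^0$.
The energy of $\bc\in\Aa$ is
\[
\Ee(\bc)=\int_\Om\Big(\frac\alpha2|\nabla c_1|^2+\chi c_1c_2+G(c_1)
+c_1\Psi_1+c_2\Psi_2\Big),
\]
where $G(r)=\theta_1H(r)+\theta_2H(1-r)$ and $H(r)=r\log r-r+1$. This is the
energy of \cite{CMN}, with $\alpha=\alpha_1+\alpha_2$, restricted to the set where
it is finite. The function $G$ is convex, continuous and nonnegative on $[0,1]$.
In particular,
\begin{equation}\label{eq:coercive}
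\Ee(\bc)\ge\frac\alpha2\|\nabla c_1\|_2^2-\|\Psi_1\|_1-\|\Psi_2\|_1,
\end{equation}
where $\|\cdot\|_p$ is the norm of $L^p(\Om)$. We write $p\in\partial G(r)$ if
$G(r')\ge G(r)+p(r'-r)$ for all $r'\in[0,1]$. For $0<r<1$ this means
$p=\theta_1\log r-\theta_2\log(1-r)$.

\subsection{Comparison with earlier work}\label{ssec:comparison}
Most of the proof in \cite{CMN} is spent on a single time step. Positivity of
$c_i$ and integrability of $\log c_i$ are established first when $\theta_i>0$.
An $H^2$ bound is then obtained by the flow interchange technique of \cite{MMS09},
which relies on the heat flow and on the displacement convexity of the entropy.
Next, the Euler--Lagrange equation is derived by a linearization in the manner of
\cite{MRS10}. This uses uniqueness of the Kantorovich potentials, so vanishing
densities are regularized and a particular minimizer is selected by
$\Gamma$-convergence. We know of no other proof of the theorem. The later papers
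\cite{CM} and \cite{CN} treat, respectively, a singular gradient energy and a
finite volume scheme.

We proceed differently in three places.
\begin{itemize}
\item The minimax theorem provides Kantorovich potentials for which a given
minimizer solves a convex obstacle problem. One short lemma on that problem gives
the $H^2$ regularity, the boundary condition and the Euler--Lagrange equation.
\item The Fisher information $\int|\nabla c_i|^2/c_i$ is bounded by the
\emph{first} power of $\|c_i\|_{H^2}$. The transport term in the $H^2$ estimate can
therefore be absorbed after an application of the Cauchy--Schwarz inequality.
This makes the entropy estimate unnecessary.
\item Once the fluxes converge weakly, the discrete continuity equation shows that
the concentrations converge at every time. No separate equicontinuity argument is
needed.
\end{itemize}

Several of the ideas involved are known. Heinze, Hopf and Liero \cite{HHL} already
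replace flow interchange by an $H^2$ bound in terms of the metric slope, for
Cahn--Hilliard systems without volume constraint; they adapt that bound from a
preprint by Gau and two of themselves. Proposition~\ref{prop:step} is an estimate
of the same kind for the constrained problem. Lemma~\ref{lem:root} is a version of
the square root inequality of Lions and Villani \cite{LV95}, proved by an
integration by parts familiar from thin film theory \cite{Ber96}.
Lemma~\ref{lem:obstacle} is classical in substance, and the use of a resolvent in
its proof follows Brezis and Stampacchia \cite{BS68,Bre73}. From \cite{CMN} we keep
the control of $\mu_i$ through $c_1\mu_1+c_2\mu_2$ and the identification of the
limit of $c_i\nabla\mu_i$. The energy estimate and the discrete continuity equation
are those of \cite{JKO98}.

All these steps are proved below. Apart from textbook facts on convex functions and
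Sobolev spaces, we quote only the duality theory recalled in
Section~\ref{ssec:W} and the following two results.
\begin{itemize}
\item \textbf{Minimax theorem} \cite[Theorem~2]{Fan53}. Let $Y$ be a convex set and
$K$ a compact convex subset of a normed space. If $L:Y\times K\to\R$ is convex in
the first variable, and concave and continuous in the second, then
$\max_K\inf_YL=\inf_Y\max_KL$.
\item \textbf{Neumann problem in a convex domain}
\cite[Theorem~3.2.1.3]{Gri85}. Let $u\in H^1(\Om)$ and $h\in L^2(\Om)$ satisfy
$\int_\Om\nabla u\cdot\nabla\eta=-\int_\Om h\eta$ for all $\eta\in H^1(\Om)$. Then
$u$ belongs to $H^2_N=\{v\in H^2(\Om)\mid\nabla v\cdot\n=0\text{ on }\partial\Om\}$,
$\Delta u=h$, and
\begin{equation}\label{eq:elliptic}
\|u\|_{H^2}\le C_\Om\left(\|\Delta u\|_2+\|u\|_2\right).
\end{equation}
\end{itemize}

\section{Optimal transport, JKO scheme and main result}\label{sec:JKO}

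\subsection{Wasserstein distance and Kantorovich potentials}\label{ssec:W}
The facts in this subsection can be found in \cite[Chapter~1]{San15}. For
nonnegative densities $\rho,\sigma$ on $\Om$ with the same mass, let
$W_i^2(\rho,\sigma)$ be the minimum of $\frac1{m_i}\int|x-y|^2\,{\rm d}\gamma$ over
all measures $\gamma\ge0$ with marginals $\rho$ and $\sigma$. Then
\begin{equation}\label{eq:dual}
\frac12W_i^2(\rho,\sigma)=\max\left\{\int_\Om(\varphi\rho+\psi\sigma)\ \middle|\
\varphi,\psi\text{ Lipschitz on }\overline\Om,\
\varphi(x)+\psi(y)\le\frac{|x-y|^2}{2m_i}\right\}.
\end{equation}
There is a constant $M=M(\Om,m_i)$ such that the maximum is always attained in the
set $K_i$ of admissible pairs whose supremum norms and Lipschitz constants do not
exceed $M$. This set is convex and compact in $C(\overline\Om)^2$.

The first component $\varphi$ of any maximizing pair in \eqref{eq:dual} is called a
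\emph{Kantorovich potential} from $\rho$ to $\sigma$. It remains one after the
addition of a constant. For every such $\varphi$,
\begin{equation}\label{eq:map}
x\mapsto x-m_i\nabla\varphi(x)\ \text{ pushes $\rho$ forward to $\sigma$},
\qquad W_i^2(\rho,\sigma)=m_i\int_\Om\rho|\nabla\varphi|^2 .
\end{equation}
Allowing merely integrable pairs in \eqref{eq:dual} changes nothing: a maximizing
$\varphi$ then agrees a.e.\ in $\{\rho>0\}$ with a Lipschitz one. On $\Aa$ we use
the distance given by $\bW^2(\bc,\bc')=\sum_iW_i^2(c_i,c_i')$.

\subsection{The scheme and its approximate solutions}
Fix $\tau\in(0,1)$. Starting from $\bc^0$, let $\bc^n$ be \emph{any} minimizer of
\begin{equation}\label{eq:JKO}
\Ff^n_\tau(\bc)=\Ee(\bc)+\frac1{2\tau}\bW^2(\bc,\bc^{n-1}),\qquad \bc\in\Aa .
\end{equation}
Minimizers exist. Indeed, by \eqref{eq:coercive} a minimizing sequence has a
subsequence that converges weakly in $H^1$ and a.e.\ to an element of $\Aa$. Both
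terms in \eqref{eq:JKO} are lower semicontinuous along it, the second one by
\eqref{eq:dual}.

The discrete chemical potentials come from the following optimality condition,
which is proved in Section~\ref{ssec:EL}.

\begin{lem}\label{lem:EL}
Let $\bc^n$ minimize \eqref{eq:JKO}. Then $c_1^n\in H^2_N$, and there are
Kantorovich potentials $\varphi_i$ from $c_i^n$ to $c_i^{n-1}$ such that the function
\begin{equation}\label{eq:g}
g=\frac{\varphi_1-\varphi_2}\tau+\Psi_1-\Psi_2+\chi(1-2c_1^n)
\end{equation}
satisfies
\begin{equation}\label{eq:EL}
\alpha\Delta c_1^n-g\in\partial G(c_1^n)\quad\text{a.e. in }\Om,
\qquad
\alpha\|\Delta c_1^n\|_2^2\le\int_\Om g\,\Delta c_1^n .
\end{equation}
\end{lem}

\begin{Def}\label{def:approx}
Let $(\bc^n)_{n\ge1}$ be successive minimizers of \eqref{eq:JKO}. For each $n\ge1$, let
$\bmu^n=(\mu_1^n,\mu_2^n)$ satisfy, for some Kantorovich potentials $\varphi_i^n$
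from $c_i^n$ to $c_i^{n-1}$,
\begin{subequations}\label{eq:mu}
\begin{align}
&\mu_1^n-\mu_2^n=-\alpha\Delta c_1^n+\chi(1-2c_1^n)
&&\text{a.e. in }\Om,\label{eq:mu-a}\\
&\mu_i^n=-\varphi_i^n/\tau-\Psi_i-\theta_i\log c_i^n
&&\text{a.e. in }\{c_i^n>0\},\label{eq:mu-b}\\
&\textstyle\int_\Om(c_1^n\mu_1^n+c_2^n\mu_2^n)=0.\label{eq:mu-c}
\end{align}
\end{subequations}
The pair $(\bc_\tau,\bmu_\tau)$ equal to $(\bc^n,\bmu^n)$ on $((n-1)\tau,n\tau]$,
with $\bc_\tau(0)=\bc^0$, is called a \emph{$\tau$-approximate solution}.
\end{Def}

At each point one of the $c_i^n$ is at least $1/2$, so \eqref{eq:mu-a} and
\eqref{eq:mu-b} imply that both $\mu_i^n$ are in $L^2(\Om)$.

Such a $\bmu^n$ exists for every minimizer. To see this, take the potentials of
Lemma~\ref{lem:EL}. On $\{0<c_1^n<1\}$, the inclusion in \eqref{eq:EL} says that the
two functions defined by \eqref{eq:mu-b} satisfy \eqref{eq:mu-a}. Elsewhere only one
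phase is present; \eqref{eq:mu-b} defines its potential and \eqref{eq:mu-a} defines
the other. Adding a common constant to the two Kantorovich potentials gives
\eqref{eq:mu-c}.

\subsection{Weak solutions and the convergence theorem}
We write $Q_T=\Om\times(0,T)$. As in \cite{CMN}, the product $c_i\nabla\mu_i$ stands
for the distribution
\begin{equation}\label{eq:product}
c_i\nabla\mu_i:=\nabla(c_i\mu_i)-\mu_i\nabla c_i .
\end{equation}

\begin{Def}\label{def:weak}
A \emph{weak solution} is a pair $(\bc,\bmu)$ with the following properties.
\begin{itemize}
\item \textbf{Concentrations:} $0\le c_i\le1$, $c_i(0)=c_i^0$, and
$c_i\in L^\infty(\R_+;H^1(\Om))\cap C(\R_+;L^2(\Om))\cap L^2(0,T;H^2_N)$ for all $T$.
\item \textbf{Potentials:} $\mu_i\in L^2(Q_T)$ and $c_i\nabla\mu_i\in L^2(Q_T)^d$ for
all $T$, and $\int_\Om(c_1\mu_1+c_2\mu_2)=0$ for a.e.\ $t$.
\item \textbf{Pointwise relations:} \eqref{eq:sum} and \eqref{eq:dmu} hold a.e.\ in
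$\Om\times\R_+$.
\item \textbf{Continuity equations:} the fluxes $\bJ_i$ given by \eqref{eq:flux}
belong to $L^2(\Om\times\R_+)^d$, and
\begin{equation}\label{eq:weak}
\int_\Om\big(c_i(t_2)-c_i(t_1)\big)\xi=\int_{t_1}^{t_2}\!\!\int_\Om\bJ_i\cdot\nabla\xi
\qquad\text{for all }\xi\in C^2(\overline\Om),\ 0\le t_1\le t_2 .
\end{equation}
\end{itemize}
\end{Def}

\begin{thm}\label{thm:main}
Every sequence of $\tau$-approximate solutions with $\tau\to0$ has a subsequence
along which, for all $T>0$ and $i\in\{1,2\}$,
\begin{align*}
c_{i,\tau}(t)&\to c_i(t)&&\text{in $L^2(\Om)$ for every $t\ge0$},\\
c_{i,\tau}&\to c_i&&\text{weakly-$\star$ in $L^\infty(0,T;H^1(\Om))$ and weakly in
$L^3(0,T;H^2(\Om))$},\\
c_{i,\tau}&\to c_i&&\text{strongly in $L^3(0,T;W^{1,3}(\Om))$},\\
\mu_{i,\tau}&\to\mu_i&&\text{weakly in $L^2(Q_T)$},\\
c_{i,\tau}\nabla\mu_{i,\tau}&\to c_i\nabla\mu_i&&\text{weakly in $L^2(Q_T)^d$},
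\end{align*}
where $(\bc,\bmu)$ is a weak solution.
\end{thm}

\begin{rem}
Theorem~\ref{thm:main} contains \cite[Theorem~2.4]{CMN}. The approximate solutions
considered there are built from particular minimizers of \eqref{eq:JKO}, and their
potentials satisfy \eqref{eq:mu} by construction, so they fall under
Definition~\ref{def:approx}. The conclusions there are stated with $L^2(0,T;H^2)$ and
$L^2(0,T;W^{1,d})$ for the concentrations and, if $d=3$, with $L^2(0,T;L^{3/2})$ for
the potentials. These follow from ours.
\end{rem}

\begin{rem}
In \cite[Definition~2.3]{CMN}, square integrability on all of $\Om\times\R_+$ is
written for $c_i\nabla\mu_i$ rather than for $\bJ_i$. The two conditions agree when
$\theta_i=0$ and $\Psi_i$ is constant. In general the former has to be read locally
in time, which is also what is proved in \cite{CMN}. For example, if
$\theta_1=\theta_2=0$ and $\Psi_1=\Psi_2=\Psi$ is not constant, then every limit of
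the scheme satisfies
$\sum_ic_i\nabla\mu_i=-\nabla\Psi-\sum_i\bJ_i/m_i\notin L^2(\Om\times\R_+)^d$.
\end{rem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We bound the discrete speed
\[
D_n=\frac1\tau\bW(\bc^n,\bc^{n-1})
\]
in Section~\ref{ssec:NRJ} and prove Lemma~\ref{lem:EL} in Section~\ref{ssec:EL}.
Section~\ref{ssec:step} shows that $D_n$ controls the remaining quantities, and
Section~\ref{ssec:conv} passes to the limit. Constants $C$ depend on the data, but not
on $n$, on $\tau$, or on the choices made in Definition~\ref{def:approx}. We often use
that a Sobolev function $u$ satisfies $\nabla u=0$ a.e.\ in $\{u=0\}$. Expressions such
as $|\nabla u|^2/u$ and $(\log u)\nabla u$ are taken to be zero on that set.

\subsection{Energy estimate}\label{ssec:NRJ}
Comparison of $\bc^n$ with $\bc^{n-1}$ in \eqref{eq:JKO} gives
$\Ee(\bc^n)+\frac\tau2D_n^2\le\Ee(\bc^{n-1})$. By summation and \eqref{eq:coercive},
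\begin{equation}\label{eq:NRJ}
\sup_{n\ge0}\|c_i^n\|_{H^1}\le C,\qquad\sum_{n\ge1}\tau D_n^2\le C .
\end{equation}
By \eqref{eq:map}, every Kantorovich potential $\varphi_i$ from $c_i^n$ to $c_i^{n-1}$
satisfies
\begin{equation}\label{eq:speed}
\big\|\sqrt{c_i^n}\,\nabla\varphi_i/\tau\big\|_2\le CD_n .
\end{equation}

\subsection{Obstacle problem and Euler--Lagrange equation}\label{ssec:EL}
For $g\in L^2(\Om)$, consider the convex functional
\[
I_g(v)=\int_\Om\Big(\frac\alpha2|\nabla v|^2+G(v)+gv\Big),\qquad v\in\Xx .
\]

\begin{lem}\label{lem:obstacle}
If $u$ minimizes $I_g$ on $\Xx$, then $u\in H^2_N$,
$\alpha\|\Delta u\|_2^2\le\int_\Om g\Delta u$, and $\alpha\Delta u-g\in\partial G(u)$
a.e.\ in $\Om$.
\end{lem}

\begin{proof}
For $s>0$ and $z\in\R$, let $P_s(z)$ be the minimizer of $r\mapsto G(r)+(r-z)^2/(2s)$
on $[0,1]$. Then $(z-P_s(z))/s\in\partial G(P_s(z))$, and $P_s$ is $1$-Lipschitz because
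$\partial G$ is monotone. Given $\eta\in H^1(\Om)$, set
\[
v=P_s(u+s\eta)\in\Xx,\qquad w=(v-u)/s .
\]
We have $|\nabla v|\le|\nabla u+s\nabla\eta|$ and $\eta-w\in\partial G(v)$. The latter
gives, pointwise,
\[
G(v)-G(u)+g(v-u)\le s(\eta-w)w+sgw\le\frac s4(g+\eta)^2 .
\]
Therefore
\[
0\le\frac{I_g(v)-I_g(u)}s\le\alpha\int_\Om\nabla u\cdot\nabla\eta
+\frac{\alpha s}2\|\nabla\eta\|_2^2+\frac14\|g+\eta\|_2^2 .
\]
Let $s\to0$. The linear form $\eta\mapsto-\int_\Om\nabla u\cdot\nabla\eta$ is then seen
to be bounded above on $\{\eta\in H^1(\Om)\mid\|\eta\|_2\le1\}$, so it is represented by
a function of $L^2(\Om)$. Hence $u\in H^2_N$ and, by density,
\[
\alpha\int_\Om\eta\,\Delta u\le\frac14\|g+\eta\|_2^2\qquad\text{for all }\eta\in L^2(\Om).
\]
The choice $\eta=2\alpha\Delta u-g$ yields $\alpha\|\Delta u\|_2^2\le\int_\Om g\Delta u$.

Now let $v\in\Xx$ be arbitrary. Compare $u$ with $u+s(v-u)$, use the convexity of $G$,
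divide by $s$ and let $s\to0$. This gives
\[
\int_\Om\big(G(v)-G(u)-(\alpha\Delta u-g)(v-u)\big)\ge0 .
\]
By mollification and dominated convergence, the same holds for all measurable
$v:\Om\to[0,1]$. Take $v$ equal to a rational $r\in[0,1]$ on an arbitrary measurable set,
and to $u$ elsewhere. We find that, almost everywhere,
$G(r)\ge G(u)+(\alpha\Delta u-g)(r-u)$ for all such $r$. Since $G$ is continuous, this
is the stated inclusion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:EL}]
Let $u=c_1^n$ and $Y=\{v\in\Xx\mid\int_\Om v=\int_\Om u\}$. For $v\in Y$, write
$(v_1,v_2)=(v,1-v)$, and for
$\kappa=(\varphi_1,\psi_1,\varphi_2,\psi_2)\in K_1\times K_2$, set
\[
L(v,\kappa)=\Ee(v_1,v_2)+\chi\|v-u\|_2^2
+\frac1\tau\sum_i\int_\Om\big(\varphi_iv_i+\psi_ic_i^{n-1}\big).
\]
This is affine and continuous in $\kappa$. Since $v(1-v)+(v-u)^2=(1-2u)v+u^2$, the
function $L(\cdot,\kappa)$ differs by a constant from $I_g$, with $g$ as in \eqref{eq:g}.
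In particular it is convex. By \eqref{eq:dual},
\[
\max_\kappa L(v,\kappa)=\Ff^n_\tau(v_1,v_2)+\chi\|v-u\|_2^2 ,
\]
which is minimal at $v=u$. The minimax theorem thus provides a $\kappa$ such that
\[
L(v,\kappa)\ge\Ff_\tau^n(\bc^n)\ge L(u,\kappa)\qquad\text{for all }v\in Y .
\]
For $v=u$ these are equalities, so each $\varphi_i$ is a Kantorovich potential from
$c_i^n$ to $c_i^{n-1}$. For general $v$ they show that $u$ minimizes $I_g$ on $Y$.

It remains to remove the mass constraint. The function
$V(a)=\inf\{I_g(v)\mid v\in\Xx,\ \int_\Om v=a\}$ is finite and convex on $[0,|\Om|]$.
Both phases have positive mass, so $\int_\Om u$ is an interior point, at which $V$ has a
subgradient $\ell$. Then $I_g(v)\ge I_g(u)+\ell\int_\Om(v-u)$ for all $v\in\Xx$, that is,
$u$ minimizes $I_{g-\ell}$ on $\Xx$. We replace $\varphi_1$ by $\varphi_1-\tau\ell$ and
apply Lemma~\ref{lem:obstacle}.
\end{proof}

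\subsection{Estimates in terms of the discrete speed}\label{ssec:step}

\begin{lem}\label{lem:root}
If $u\in H^2_N$ is nonnegative, then
$\big\||\nabla u|^2/u\big\|_2\le\|\Delta u\|_2+2\|\nabla^2u\|_2$.
\end{lem}

\begin{proof}
Let $\epsilon>0$ and $v=|\nabla u|^2/(u+\epsilon)$. As $d\le3$, we have
$\nabla u\in L^6(\Om)^d$, and hence $v\in W^{1,3/2}(\Om)\subset L^2(\Om)$. Green's formula
extends by density to test functions in $W^{1,3/2}(\Om)$, so
\[
-\int_\Om v\,\Delta u=\int_\Om\nabla u\cdot\nabla v
=2\int_\Om\frac{\nabla u\cdot\nabla^2u\,\nabla u}{u+\epsilon}-\int_\Om v^2 .
\]
Thus $\|v\|_2^2\le\|v\|_2\left(\|\Delta u\|_2+2\|\nabla^2u\|_2\right)$, and monotone
convergence as $\epsilon\to0$ gives the result.
\end{proof}

\begin{prop}\label{prop:step}
Every $\tau$-approximate solution satisfies, for all $n\ge1$,
\begin{equation}\label{eq:Jn}
\bJ_i^n:=\frac{m_i}\tau c_i^n\nabla\varphi_i^n
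=-m_i\left(c_i^n\nabla\mu_i^n+c_i^n\nabla\Psi_i+\theta_i\nabla c_i^n\right)
\end{equation}
and
\begin{equation}\label{eq:step}
\|\bJ_i^n\|_2\le CD_n,\qquad
\|c_i^n\|_{H^2}^{3/2}+\|c_i^n\nabla\mu_i^n\|_2+\|\mu_i^n\|_2\le C(1+D_n).
\end{equation}
\end{prop}

\begin{proof}
We drop the index $n$ from $c_i^n$, $\mu_i^n$ and $D_n$, and set $A=1+\|c_1\|_{H^2}$.
Lemma~\ref{lem:root} applies to $c_1$ and to $c_2=1-c_1$. Since $\Om$ is bounded and
$c_i\le1$, it gives
\begin{equation}\label{eq:Fisher}
\big\|\nabla c_i/\sqrt{c_i}\big\|_2+\|\nabla c_i\|_4\le CA^{1/2}.
\end{equation}

\emph{Concentrations.} Let $\varphi_i$ and $g\in H^1(\Om)$ be as in Lemma~\ref{lem:EL};
these $\varphi_i$ need not be the $\varphi_i^n$ of Definition~\ref{def:approx}. We
integrate by parts in \eqref{eq:EL} and use $\nabla c_2=-\nabla c_1$, then
\eqref{eq:NRJ}, \eqref{eq:speed} and \eqref{eq:Fisher}:
\begin{align*}
\alpha\|\Delta c_1\|_2^2
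&\le-\sum_i\int_\Om\nabla\Big(\frac{\varphi_i}\tau+\Psi_i\Big)\cdot\nabla c_i
+2\chi\|\nabla c_1\|_2^2\\
&\le\sum_i\Big\|\sqrt{c_i}\,\frac{\nabla\varphi_i}\tau\Big\|_2
\Big\|\frac{\nabla c_i}{\sqrt{c_i}}\Big\|_2+C
\ \le\ CDA^{1/2}+C .
\end{align*}
By \eqref{eq:elliptic} and $A\ge1$, we get $A^2\le C(1+D)A^{1/2}$, that is,
\begin{equation}\label{eq:A}
A^{3/2}\le C(1+D).
\end{equation}

\emph{Fluxes.} By \eqref{eq:mu-b},
\[
c_i\mu_i=-c_i\left(\varphi_i^n/\tau+\Psi_i\right)-\theta_ic_i\log c_i
\qquad\text{a.e. in }\Om .
\]
The first term is a product of two $H^1$ functions. For the second,
$\nabla(c_i\log c_i)=(1+\log c_i)\nabla c_i$. Indeed, for $0<\epsilon<1$ the gradient of
$c_i\log(c_i+\epsilon)$ is dominated by $C|\nabla c_i|/\sqrt{c_i}\in L^2(\Om)$, and we may
let $\epsilon\to0$. Hence
\[
\nabla(c_i\mu_i)=\mu_i\nabla c_i-c_i\nabla\left(\varphi_i^n/\tau+\Psi_i\right)
-\theta_i\nabla c_i ,
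\]
which is \eqref{eq:Jn}. The bounds on $\bJ_i^n$ and $c_i\nabla\mu_i$ follow from
\eqref{eq:speed} and \eqref{eq:NRJ}.

\emph{Potentials.} The function $\overline\mu=c_1\mu_1+c_2\mu_2$ has zero mean, and
\[
\nabla\overline\mu=c_1\nabla\mu_1+c_2\nabla\mu_2+(\mu_1-\mu_2)\nabla c_1 .
\]
Moreover $\|\mu_1-\mu_2\|_2\le CA$ by \eqref{eq:mu-a}. The Poincar\'e--Sobolev and
H\"older inequalities, together with \eqref{eq:Fisher}, give
\[
\|\overline\mu\|_2\le C\|\nabla\overline\mu\|_{4/3}
\le C(1+D)+C\|\mu_1-\mu_2\|_2\|\nabla c_1\|_4\le C\big(1+D+A^{3/2}\big).
\]
Since $|\mu_i-\overline\mu|\le|\mu_1-\mu_2|$, the bound on $\mu_i$ follows from
\eqref{eq:A}.
\end{proof}

\subsection{Passage to the limit}\label{ssec:conv}
Let $\bJ_{i,\tau}$ be equal to $\bJ_i^n$ on $((n-1)\tau,n\tau]$. Square
\eqref{eq:step}, multiply by $\tau$, sum over $n$ and use \eqref{eq:NRJ}. This shows that
$\bJ_{i,\tau}$ is bounded in $L^2(\Om\times\R_+)^d$ and that
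\begin{equation}\label{eq:bounds}
\int_0^T\Big(\|c_{i,\tau}\|_{H^2}^3+\|c_{i,\tau}\nabla\mu_{i,\tau}\|_2^2
+\|\mu_{i,\tau}\|_2^2\Big)\,{\rm d}t\le C(1+T).
\end{equation}
By a diagonal argument, we choose a subsequence along which $\bJ_{i,\tau}$ converges
weakly in $L^2(\Om\times\R_+)^d$ to some $\bJ_i$, and $\mu_{i,\tau}$ converges weakly in
every $L^2(Q_T)$ to some $\mu_i$. No further extraction will be needed.

\emph{Continuity equations.} Let $\xi\in C^2(\overline\Om)$. By \eqref{eq:map}, Taylor's
formula in the convex set $\Om$, and \eqref{eq:speed},
\[
\int_\Om(c_i^n-c_i^{n-1})\xi
=\int_\Om\big(\xi(x)-\xi(x-m_i\nabla\varphi_i^n(x))\big)c_i^n(x)\,{\rm d}x
=\tau\int_\Om\bJ_i^n\cdot\nabla\xi+R_n ,
\]
with $|R_n|\le C\|\nabla^2\xi\|_\infty\tau^2D_n^2$. By \eqref{eq:NRJ} the remainders sum
to $O(\tau)$. Hence, for every $t\ge0$,
\begin{equation}\label{eq:limit}
\int_\Om\big(c_{i,\tau}(t)-c_i^0\big)\xi
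=\int_0^{\tau\lceil t/\tau\rceil}\!\!\int_\Om\bJ_{i,\tau}\cdot\nabla\xi+O(\tau)
\ \longrightarrow\ \int_0^t\!\!\int_\Om\bJ_i\cdot\nabla\xi .
\end{equation}
All the functions $c_{i,\tau}(t)$ lie in one closed ball of $H^1(\Om)$, which is compact
in $L^2(\Om)$. A sequence in this ball converges in $L^2(\Om)$ as soon as its integrals
against every $\xi\in C^2(\overline\Om)$ converge, because it then has only one cluster
point. So $c_{i,\tau}(t)$ converges in $L^2(\Om)$, for every $t$, to some $c_i(t)$ in the
ball. The limit in \eqref{eq:limit} is continuous in $t$, so the same observation shows
that $c_i\in C(\R_+;L^2(\Om))$. We also read \eqref{eq:weak} and $c_i(0)=c_i^0$ off
\eqref{eq:limit}. The constraints $0\le c_i\le1$ and \eqref{eq:sum} are preserved.

\emph{Convergence of the concentrations.} By dominated convergence,
$c_{i,\tau}\to c_i$ in $L^3(0,T;L^2(\Om))$. In view of \eqref{eq:NRJ} and
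\eqref{eq:bounds}, the convergence also holds weakly-$\star$ in
$L^\infty(0,T;H^1(\Om))$ and weakly in $L^3(0,T;H^2_N)$. The embedding
$H^2(\Om)\subset W^{1,3}(\Om)$ is compact, so Ehrling's inequality
$\|u\|_{W^{1,3}}\le\epsilon\|u\|_{H^2}+C_\epsilon\|u\|_2$ holds for every $\epsilon>0$.
Applied to $c_{i,\tau}-c_i$, it gives strong convergence in $L^3(0,T;W^{1,3}(\Om))$.

\emph{Identification of the fluxes.} In $L^2(Q_T)$, the functions $c_{i,\tau}$ and
$\nabla c_{i,\tau}$ converge strongly and $\mu_{i,\tau}$ converges weakly. Therefore
\[
c_{i,\tau}\mu_{i,\tau}\to c_i\mu_i
\quad\text{and}\quad
\mu_{i,\tau}\nabla c_{i,\tau}\to\mu_i\nabla c_i
\qquad\text{weakly in }L^1(Q_T).
\]
By \eqref{eq:product}, $c_{i,\tau}\nabla\mu_{i,\tau}\to c_i\nabla\mu_i$ in the sense of
distributions, and thus weakly in $L^2(Q_T)^d$ by \eqref{eq:bounds}. Every term in
\eqref{eq:Jn}, \eqref{eq:mu-a} and \eqref{eq:mu-c} now passes to the limit. The first
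relation shows that $\bJ_i$ is the flux in \eqref{eq:flux}, the second gives
\eqref{eq:dmu}, and the third, tested against bounded functions of time, gives the
normalization of $\bmu$. Hence $(\bc,\bmu)$ is a weak solution, and
Theorem~\ref{thm:main} is proved. \qed

\end{document}
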